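# The price of purity in team contracts: Sharp gaps between equilibrium concepts under subadditive rewards

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal who pays a team with shares of a joint reward may earn more when the agents randomize, and more again when a mediator correlates their actions. For subadditive rewards and $n$ agents, Dütting, Ezra, Feldman, and Kesselheim showed that the worst-case gain over pure Nash equilibria lies between $\Omega(\sqrt n)$ and $O(n)$. We determine this gain up to a factor of $1+o(1)$. It is $\kappa\sqrt n$ for an explicit constant $\kappa\approx1.206$, and $\kappa\sqrt{n/2}$ when every agent has a binary action.

The same value governs every step of the hierarchy of pure Nash, mixed Nash, correlated, and coarse correlated equilibria. The only exception is the last step for binary actions, where the two concepts coincide. In particular, a mediator can outperform the best mixed Nash equilibrium of the best contract by the full factor.

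## 1 Introduction

A principal who cannot observe effort can still motivate a team by promising each member a share of the reward. Such a contract induces a game among the agents, and its value depends on how that game is played. Most work on multi-agent contracts assumes a pure Nash equilibrium (PNE). The principal might instead recommend a mixed Nash equilibrium (MNE), or act as a mediator and implement a correlated equilibrium (CE) or a coarse correlated equilibrium (CCE).

How much is lost by considering pure equilibria only? Babaioff, Feldman, and Nisan (2010) raised this question and called the loss the *price of purity*. Dütting, Ezra, Feldman, and Kesselheim (2025b) proved that it is constant for submodular and XOS rewards, even against CCEs, and unbounded for general monotone rewards. For subadditive rewards, they proved a lower bound of $\Omega(\sqrt n)$ and an upper bound of $O(n)$.

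We close this gap, including the leading constant. We also ask which feature of the richer concepts is responsible for the gain: randomization, correlation, or commitment before a recommendation is seen. Each of the three suffices on its own.

**Table 1.** Worst-case ratios between the principal's optimal utilities under subadditive rewards. The last two columns hold up to a factor of $1+o(1)$.

| Comparison | Dütting et al. (2025b) | Combinatorial actions | Binary actions |
|---|---|---|---|
| MNE, CE, or CCE over PNE | $\Omega(\sqrt n)$, $O(n)$ | $\kappa\sqrt n$ | $\kappa\sqrt{n/2}$ |
| CE or CCE over MNE | $O(n)$ (implied) | $\kappa\sqrt n$ | $\kappa\sqrt{n/2}$ |
| CCE over CE | $O(n)$ (implied) | $\kappa\sqrt n$ | $1$ |

### 1.1 Our contribution

Let $\tau\approx0.7153$ be the unique solution in $(0,1)$ of $\frac{\tau}{1-\tau}=2\ln\frac1{1-\tau}$, and put
$$\kappa=\frac{4}{3\sqrt3\,\tau}\sqrt{\ln\frac1{1-\tau}}\approx1.2063 .$$
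For an equilibrium concept $\mathsf X$, let $\mathrm{OPT}_{\mathsf X}$ be the supremum of the principal's utility over all contracts and their $\mathsf X$-equilibria.

**Theorem 1.1.** *Let $\mathsf X$ strictly precede $\mathsf Y$ in the list PNE, MNE, CE, CCE. Over all $n$-agent instances with monotone subadditive rewards and $\mathrm{OPT}_{\mathsf X}>0$,*
$$\sup\frac{\mathrm{OPT}_{\mathsf Y}}{\mathrm{OPT}_{\mathsf X}}=(\kappa+o(1))\sqrt n .$$
*Over instances with binary actions, the supremum is $(\kappa/\sqrt2+o(1))\sqrt n$, unless $(\mathsf X,\mathsf Y)=(\mathrm{CE},\mathrm{CCE})$, in which case it is $1$.*

For the upper bound, we split the agents according to their shares in a given CCE. The few agents with large shares are handled one at a time. The others are grouped into $\Theta(\sqrt n)$ blocks. Integrating over the total share offered to a block gives a sharp inequality between its reward and its cost.

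The lower bounds use a reward function that makes this inequality tight. We attach to it a small game, called a *trigger*, which makes all other agents pivotal when it is switched on. For each step of the hierarchy, we design a trigger that only the richer concept can switch on.

The results are organized as follows.

- The best CCE exceeds the best PNE by a factor of at most $\kappa\sqrt n+O(n^{1/3})$, and at most $\kappa\sqrt{n/2}+O(n^{1/3})$ for binary actions (Section 3).
- A contract and a PNE within a factor $(\kappa+o(1))\sqrt n$ of the best CCE can be computed with value and demand queries (Corollary 3.4).
- The bounds are attained by MNE over PNE (Section 4.2), by CE over MNE (Section 4.3), and, for combinatorial actions, by CCE over CE (Section 4.4).

### 1.2 Related work

The binary-action model is due to Babaioff et al. (2012). Dütting et al. (2023) gave constant-factor approximations for submodular and XOS rewards. They also showed that polynomially many demand queries cannot achieve a ratio of $o(\sqrt n)$ for subadditive rewards. Dütting et al. (2025a) extended the model to combinatorial actions. Cacciamani et al. (2024) allow the contract itself to be random, whereas our contracts are deterministic. The gain from mediation in a fixed game was studied by Ashlagi, Monderer, and Tennenholtz (2008).

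Two papers are closest to ours.

Dütting et al. (2025b) proved the bounds in the second column of Table 1. We use their idea of testing a CCE against the deviation of taking no action. Our treatment of an agent who receives nearly the whole reward follows Dütting et al. (2025a,b).

Ezra, Feldman, Molina, and Schlesinger (2026) recently gave an $O(\sqrt n)$-approximation algorithm for subadditive rewards. It chooses among single-agent contracts and uniform contracts on the blocks of a partition. Our upper bound for combinatorial actions uses the same kinds of contracts, and we claim no novelty for them. Our contribution is the sharp analysis against CCEs, its refinement for binary actions, and the matching separations between all four concepts.

That the induced game has a potential is known (Deo-Campo Vuong et al., 2024; Dütting et al., 2025a). The integration in Lemma 3.2 is the usual comparison of welfare with the utility of linear contracts (cf. Dütting, Roughgarden, and Talgam-Cohen, 2019). A heavy–light split combined with a partition of the players into $\sqrt n$ groups is used by Fujii (2025) for Bayesian games. Raising a subadditive function by a small amount on a large set also underlies the query lower bound of Dütting et al. (2023).

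## 2 Preliminaries

### 2.1 Multi-agent contracts

Each agent $i\in[n]$ has a finite set $A_i$ of actions and may take any subset of it. The sets $A_i$ are disjoint, and $A$ is their union. Actions are *binary* if $|A_i|=1$ for all $i$. We refer to the general case as *combinatorial*. For $S\subseteq A$ and $G\subseteq[n]$, write
$$A_G=\bigcup_{i\in G}A_i,\qquad S_G=S\cap A_G,\qquad S_i=S\cap A_i,\qquad S_{-i}=S\setminus A_i.$$

Each action has a nonnegative cost, and $c(S)$ is the total cost of $S$. The reward $f:2^A\to\mathbb R_{\ge0}$ is monotone, satisfies $f(\emptyset)=0$, and is subadditive: $f(S\cup T)\le f(S)+f(T)$. Scaling $f$ and $c$ together changes no ratio, so we do not require $f\le1$.

A contract is a vector $\alpha\in[0,1]^n$. When the actions $S$ are taken, agent $i$ obtains $u_i(S)=\alpha_if(S)-c(S_i)$, and the principal obtains $(1-\sum_i\alpha_i)f(S)$.

### 2.2 Equilibrium concepts

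**Definition 2.1.** A distribution of $S\subseteq A$ is a *CCE* of $\alpha$ if, for all $i$ and $T\subseteq A_i$,
$$\mathbb E[u_i(S)]\ge\mathbb E[u_i(T\cup S_{-i})].$$
It is a *CE* if this inequality holds conditionally on every value of $S_i$ that has positive probability. An *MNE* is a CE in which $S_1,\dots,S_n$ are independent. A *PNE* is an MNE supported on one set.

Thus $\mathrm{OPT}_{\rm PNE}\le\mathrm{OPT}_{\rm MNE}\le\mathrm{OPT}_{\rm CE}\le\mathrm{OPT}_{\rm CCE}$. With binary actions, a fixed deviation changes an agent's behavior under only one of the two recommendations. Hence CEs and CCEs coincide in that case.

### 2.3 Constants

Let $L(t)=\ln\frac1{1-t}$. The function $\frac t{1-t}-2L(t)$ vanishes at $0$ and has derivative $\frac{2t-1}{(1-t)^2}$. It tends to infinity as $t\to1$, so it has a unique root $\tau$ in $(0,1)$, and $\tau>1/2$. We use
$$\zeta=\sqrt{L(\tau)},\qquad\gamma=\frac{2\zeta}{\tau},\qquad\kappa=\frac{2\gamma}{3\sqrt3}.$$
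To treat both action models at once, set $\theta=1$ for combinatorial actions and $\theta=1/\sqrt2$ for binary actions. All asymptotic terms refer to $n\to\infty$ and are uniform over instances, contracts, and equilibria.

## 3 Upper bound

Throughout this section, $U=\mathrm{OPT}_{\rm PNE}$.

**Theorem 3.1.** *Every instance satisfies $\mathrm{OPT}_{\rm CCE}\le\big(\theta\kappa\sqrt n+O(n^{1/3})\big)U$.*

We first bound the reward of a block of agents in terms of its cost. For an integer $s\ge1$, define
$$Q_s(T)=\begin{cases}s\,c(T)&\text{for combinatorial actions},\\[2pt] \frac{|T|+1}{2}\,c(T)&\text{for binary actions}.\end{cases}$$
If $T$ contains actions of at most $s$ agents, then $Q_s(T)\le(\theta^2s+\frac12)c(T)$. For $s=1$, we have $Q_1(T)=c(T)$ on such sets in both models.

**Lemma 3.2.** *Let $G\subseteq[n]$ with $|G|\le s$, and let $t\in(0,1)$.*

1. *If $T$ maximizes $tf(T)-Q_s(T)$ over $T\subseteq A_G$, then $(1-t)f(T)\le U$.*
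2. *Every $T\subseteq A_G$ satisfies $tf(T)\le Q_s(T)+L(t)U$.*

*Proof.* For part 1, it suffices to find a contract of total share at most $t$ under which $T$ is a PNE. An agent with share zero is willing to take no action, so we need not pay agents outside $G$.

For combinatorial actions, give each agent of $G$ the share $t/s$. A deviation by such an agent changes her utility by exactly the change in $(t/s)f-c$. Since $T$ maximizes this function, it is a PNE.

For binary actions, identify agents with their actions and let $k=|T|$. Comparing $T$ with $T\setminus\{i\}$ for $i\in T$ gives
$$t\big(f(T)-f(T\setminus\{i\})\big)\ge Q_s(T)-Q_s(T\setminus\{i\})=\frac{c(T)+kc_i}{2}.$$
Set $\alpha_i=2tc_i/(c(T)+kc_i)$ for $i\in T$ with $c_i>0$, and set all other shares to zero. The displayed inequality shows that $T$ is a PNE. If $c(T)=0$, the total share is zero. Otherwise, concavity of $x\mapsto2x/(c(T)+kx)$ gives
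$$\sum_i\alpha_i\le tk\cdot\frac{2c(T)/k}{2c(T)}=t.$$

For part 2, let $\psi(x)=\max_{T\subseteq A_G}\{xf(T)-Q_s(T)\}$. This function is continuous and piecewise linear, and $\psi(0)=0$. Wherever it is differentiable, its slope is $f(T)$ for a maximizer $T$. By part 1, this slope is at most $U/(1-x)$. Integrating from $0$ to $t$ yields $\psi(t)\le L(t)U$. ∎

Now fix a contract $\alpha$ with $b=\sum_i\alpha_i<1$ and a CCE of it. Write
$$F=\mathbb Ef(S),\qquad F_i=\mathbb Ef(S_i),\qquad F_{-i}=\mathbb Ef(S_{-i}),\qquad C_i=\mathbb Ec(S_i).$$

**Lemma 3.3.** *For every agent $i$,*
$$C_i\le\alpha_iF_i,\qquad F_i\le\frac{U}{(1-\sqrt{\alpha_i})^2},\qquad(1-\alpha_i)F_i\le5U+\frac54F_{-i}.$$

*Proof.* The deviation to $\emptyset$ and subadditivity give $C_i\le\alpha_i(F-F_{-i})\le\alpha_iF_i$.

Apply Lemma 3.2(2) with $G=\{i\}$, $s=1$, and $T=S_i$, and take expectations. Since $L(t)\le t/(1-t)$, we obtain
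$$(t-\alpha_i)F_i\le\frac{tU}{1-t}.$$
The second claim follows by taking $t=\sqrt{\alpha_i}$, or by letting $t\to0$ if $\alpha_i=0$.

For the third claim, let $t=1-(1-\alpha_i)/5$, and let $T$ maximize $tf(T)-c(T)$ over $T\subseteq A_i$. Then
$$tf(T)-c(T)\ge tF_i-C_i .$$
The deviation to $T$, together with monotonicity and subadditivity, gives
$$\alpha_if(T)-c(T)\le\alpha_iF-C_i\le\alpha_iF_i+\alpha_iF_{-i}-C_i .$$
Subtracting the two inequalities and using Lemma 3.2(1), we get
$$F_i\le f(T)+\frac{F_{-i}}{t-\alpha_i}\le\frac{U}{1-t}+\frac{F_{-i}}{t-\alpha_i}.$$
It remains to substitute $1-t=(1-\alpha_i)/5$ and $t-\alpha_i=4(1-\alpha_i)/5$. ∎

*Proof of Theorem 3.1.* Contracts with $b\ge1$ give nonpositive utility, so it suffices to bound $(1-b)F$ for the CCE fixed above. Let $\delta=n^{-1/3}$ and assume $\delta<1/4$. (For the remaining values of $n$, subadditivity and Lemma 3.3 give $(1-b)F=O(U)$.) Call agent $i$ *light* if $\alpha_i\le\delta$, *dominant* if $\alpha_i>1-\delta$, and *heavy* otherwise.

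We begin with the heavy agents. At most $1/\delta$ of them have $\alpha_i\le1/2$, and each of these has $F_i\le12U$ by Lemma 3.3. At most one has $\alpha_i>1/2$. Since $1-\sqrt{\alpha_i}\ge(1-\alpha_i)/2$, that agent satisfies $(1-b)F_i\le4U/(1-\alpha_i)\le4U/\delta$. Hence
$$(1-b)\sum_{i\text{ heavy}}F_i\le16n^{1/3}U.\tag{1}$$

Next, let $\Lambda$ be the set of light agents and $b_\Lambda$ their total share. Lemma 3.3 gives
$$\mathbb Ec(S_\Lambda)\le\frac{b_\Lambda U}{(1-\sqrt\delta)^2}=\big(1+O(n^{-1/6})\big)b_\Lambda U .$$
Partition $[n]$ arbitrarily into $\lceil n/s\rceil$ blocks of size at most $s=\lceil\zeta\sqrt{3n}/\theta\rceil$. For each block $G$, apply Lemma 3.2(2) with $t=\tau$ and $T=S_{G\cap\Lambda}$. Summing over the blocks and using subadditivity, we obtain
$$\begin{aligned}
\mathbb Ef(S_\Lambda)&\le\frac1\tau\Big(\big(\theta^2s+\tfrac12\big)\,\mathbb Ec(S_\Lambda)+\lceil n/s\rceil\zeta^2U\Big)\\
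&\le\frac{\theta\zeta\sqrt n}{\sqrt3\,\tau}(1+3b_\Lambda)U+O(n^{1/3})U\\
&=\frac34\,\theta\kappa\sqrt n\,(1+3b_\Lambda)U+O(n^{1/3})U.
\end{aligned}\tag{2}$$

Suppose that no agent is dominant. Then $F\le\mathbb Ef(S_\Lambda)+\sum_{i\text{ heavy}}F_i$. The theorem follows from (1), (2), and
$$(1-b)(1+3b_\Lambda)\le(1-b)(1+3b)\le\frac43 .$$

Finally, suppose that agent $j$ is dominant. All other agents are then light, and $b_\Lambda<\delta$. By (2), we have $F_{-j}\le\frac34\theta\kappa\sqrt n\,U+O(n^{1/3})U$. Lemma 3.3 now gives
$$(1-b)F\le(1-\alpha_j)F_j+\delta F_{-j}\le5U+\Big(\frac54+\delta\Big)F_{-j}\le\frac{15}{16}\theta\kappa\sqrt n\,U+O(n^{1/3})U .$$
This completes the proof. ∎

The proof for combinatorial actions is algorithmic. A value query returns $f(S)$, and a demand query returns a maximizer of $f(S)-\sum_{a\in S}p_a$ for given prices $p$. We use the following result of Dütting et al. (2025a): with these queries, the optimal contract for a single agent with a monotone subadditive reward admits an FPTAS.

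**Corollary 3.4.** *With value and demand queries, one can compute in polynomial time a contract and a PNE of it whose utility is at least $\mathrm{OPT}_{\rm CCE}/((\kappa+o(1))\sqrt n)$.*

*Proof.* With $\theta=1$, the proof of Theorem 3.1 uses $U$ only as the upper bound in Lemma 3.2(1), for singletons and for the blocks of one fixed partition. For each such $G$, maximizing $(1-t)f(T)$ in that statement is the single-agent problem on $A_G$ with costs multiplied by $s$ (by $1$ for a singleton). Solve each of these problems within a factor $1-1/n$. Convert the best solution into a contract and a PNE as in Lemma 3.2. ∎

## 4 Lower bounds

Section 4.1 gives a construction shared by all three separations. Sections 4.2, 4.3, and 4.4 supply the triggers for MNEs, CEs, and CCEs, respectively. We assume throughout that $n$ is sufficiently large.

### 4.1 Workers and triggers

The construction uses the following function. Its existence is proved in Appendix A.

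**Lemma 4.1.** *There is a convex, continuously differentiable function $h:[0,\infty)\to[1,\infty)$ such that $h(0)=1$ and, for every $z\ge0$,*
$$\sqrt2\le h'(z)\le\gamma,\qquad h(z)\ge\gamma z,\qquad\Big(1-\frac{2z}{h'(z)}\Big)h(z)\le1 .$$

Let $r=\lceil\sqrt n\rceil$. At most $4r$ agents are *helpers*, and $B$ denotes the set of their actions. A *trigger* consists of costs on $B$, a monotone function $\eta:2^B\to[0,1]$ with $\eta(\emptyset)=0$, and weights $\omega_x>0$ such that
$$\eta(T\cup\{x\})-\eta(T)\le\omega_x\qquad(T\subseteq B,\ x\in B).$$
We write $\omega(T)=\sum_{x\in T}\omega_x$.

The remaining $N=(1-o(1))n$ agents form the set $W$ of *workers*. Each worker has $K$ actions, where $K=1$ in the binary model and $K=N^2$ in the combinatorial model. Each of these actions costs $a=\bar c/K$, where $\bar c=1/(3N)$. Put
$$z(S)=\theta\sum_{i\in W}\sqrt{c(S_i)},\qquad V=\gamma\,z(A_W)-1=\gamma\theta\sqrt{N/3}-1 ,$$
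and define
$$f(S)=\begin{cases}\min\{1,\omega(S)\}&\text{if }S_W=\emptyset,\\[2pt]
\min\{h(z(S)),V\}+\mathbf 1[A_W\subseteq S]\,\eta(S\cap B)&\text{otherwise.}\end{cases}$$
We call the last summand the *bonus*.

**Lemma 4.2.** *The function $f$ is monotone and subadditive, and $f(\emptyset)=0$.*

*Proof.* Monotonicity follows from $\min\{h,V\}\ge1$, and $f(\emptyset)=0$ is immediate. For subadditivity, take $S,T\subseteq A$.

If $T_W=\emptyset$, adding $T$ to $S$ increases either the term $\min\{1,\omega(\cdot)\}$ or the bonus. In both cases, the increase is at most $\min\{1,\omega(T)\}=f(T)$. The case $S_W=\emptyset$ is symmetric.

Suppose that both sets contain worker actions. We have $z(S\cup T)\le z(S)+z(T)$, and therefore
$$h(z(S\cup T))\le h(z(S))+\gamma z(T)\le h(z(S))+h(z(T)).$$
Truncation at $V$ preserves this inequality, which settles the case $A_W\not\subseteq S\cup T$.

If $A_W\subseteq S\cup T$, it suffices to show that $f(S)+f(T)\ge V+1$. This is clear if $h(z(S))$ or $h(z(T))$ is at least $V$. Otherwise,
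$$f(S)+f(T)\ge\gamma\big(z(S)+z(T)\big)\ge\gamma z(A_W)=V+1 .$$
∎

The *trigger game* is the contract game among the helpers alone, with reward $\eta$. The next lemma shows that switching the trigger on is valuable.

**Lemma 4.3.** *Let $\mathsf Y\in\{\mathrm{MNE},\mathrm{CE},\mathrm{CCE}\}$. Suppose that, under shares summing to $o(1)$, the trigger game has a $\mathsf Y$-equilibrium with $\mathbb E\eta=1-o(1)$. Then $\mathrm{OPT}_{\mathsf Y}\ge(\theta\kappa-o(1))\sqrt n$.*

*Proof.* Let the helpers keep their shares and play this equilibrium. Give every worker the share $\bar c/\mathbb E\eta$, and let her take all her actions. The reward is then $V+\eta$, so the helpers' incentives are unchanged.

A worker who deviates saves at most $\bar c$. She also reduces the reward to at most $V$, which costs her at least $\bar c$ in expectation. The workers' actions are deterministic, so we obtain a $\mathsf Y$-equilibrium. The total share is $1/3+o(1)$, and the principal's utility is at least
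$$\Big(\frac23-o(1)\Big)V=(\theta\kappa-o(1))\sqrt n .$$
∎

Conversely, the principal earns little while the trigger stays off.

**Lemma 4.4.** *Let $\xi=o(1)$. Consider a CE of a contract with total share $b\le1$ such that $\eta(S\cap B)\le\xi$ on its support. In the binary model, assume also that, conditionally on any given worker acting, no other worker acts with probability at most $1/n$. Then the principal's utility is at most $1+o(1)$.*

*Proof.* For $i\in W$, let $k_i$ be the largest value of $|S_i|$ on the support. Put $\bar z=\theta\sum_{i\in W}\sqrt{ak_i}$, so that $z(S)\le\bar z$ on the support.

We first show that $k_i<K$ for some worker. Suppose otherwise. A worker who is told to take all her actions can keep just one of them in the combinatorial model, or none in the binary model. She saves at least $\bar c/2$, and the conditional expected reward falls by at most $\gamma\sqrt{\bar c}+\xi+1/n$. The last term is needed only in the binary model, where she may be the only worker who acts. Summing the resulting bounds on the shares gives
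$$b\ge\frac{N\bar c/2}{\gamma\sqrt{\bar c}+\xi+1/n}>1,$$
a contradiction. Hence the bonus vanishes on every set in the support and on all its subsets. In particular, $f(S)\le h(\bar z)$ on the support.

We next bound $b$ from below. In the combinatorial model, consider a worker with $k_i\ge2$ who is told to take $k_i$ actions. By dropping one, she saves $a$ and decreases $z$ by $\sqrt a(\sqrt{k_i}-\sqrt{k_i-1})$. By convexity of $h$, the reward falls by at most $h'(\bar z)$ times this amount. Therefore
$$\alpha_i\ge\frac{\sqrt a\,(\sqrt{k_i}+\sqrt{k_i-1})}{h'(\bar z)}\ge\frac{2\sqrt{ak_i}-2\sqrt a}{h'(\bar z)} .$$
The final bound also holds when $k_i\le1$, since it is then nonpositive. As $N\sqrt a=\sqrt{\bar c}=o(1)$, we get $b\ge(2\bar z-o(1))/h'(\bar z)$.

In the binary model, a worker with $k_i=1$ can drop her action. She saves $\bar c$, and the conditional expected reward falls by at most $\theta\sqrt{\bar c}\,h'(\bar z)+1/n$. Since $\theta^2=1/2$,
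$$\alpha_i\ge\frac{\bar c}{\theta\sqrt{\bar c}\,h'(\bar z)+1/n}=(1-o(1))\frac{2\theta\sqrt{\bar c}}{h'(\bar z)} .$$
Summing gives $b\ge(1-o(1))\,2\bar z/h'(\bar z)$.

In both models, $b\le1$ and $h'\le\gamma$ imply $\bar z=O(1)$. Thus $b\ge2\bar z/h'(\bar z)-o(1)$ and $h(\bar z)=O(1)$. By Lemma 4.1, the principal's utility is at most
$$(1-b)h(\bar z)\le\Big(1-\frac{2\bar z}{h'(\bar z)}\Big)h(\bar z)+o(1)\le1+o(1).$$
∎

### 4.2 For mixed Nash equilibria

The first trigger has a parameter $\ell\in\{1,r\}$, and all its helpers have binary actions. There are two groups $R_1,R_2$ of $r$ helpers, each helper having cost $c_0=r^{-5/4}$. There are also two groups $Z_1,Z_2$ of $\ell$ *selectors*, each having cost zero. All weights are $1$.

For $T\subseteq B$, let $Z=T\cap(Z_1\cup Z_2)$ and $m_j=|T\cap R_j|$. Define
$$\eta(T)=\begin{cases}
\mathbf 1[m_2=r]\,m_1/r&\text{if }Z=Z_1,\\
\mathbf 1[m_1=r]\,m_2/r&\text{if }Z=Z_2,\\
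(m_1+m_2)/(2r)&\text{if }Z\supsetneq Z_1\text{ or }Z\supsetneq Z_2,\\
0&\text{otherwise.}
\end{cases}$$
Each expression is monotone in $m_1$ and $m_2$, and the third is at least each of the first two. Hence $\eta$ is monotone.

The members of $R_2$ can be pivotal only when $Z=Z_1$, and those of $R_1$ only when $Z=Z_2$. Paying both groups cheaply therefore requires both events to occur.

**Lemma 4.5.** *In the instance built from this trigger, every MNE with $\min_j\Pr[Z=Z_j]\le1/r$ gives the principal utility at most $1+o(1)$.*

*Proof.* We may assume that the total share is at most $1$. Let $p_i$ be the probability that worker $i$ takes some action.

If $\sum_ip_i\le n^{1/4}$, then $\mathbb Ez(S)\le n^{1/4}\sqrt{\bar c}=o(1)$. The bonus is positive with probability at most $\min_ip_i=o(1)$. Hence $\mathbb Ef(S)\le1+\gamma\,\mathbb Ez(S)+o(1)=1+o(1)$.

Suppose now that $\sum_ip_i>n^{1/4}$. By independence, the probability that no worker other than a given one acts is at most $\exp(1-n^{1/4})\le1/n$.

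Call a helper in $R_1\cup R_2$ *active* if she acts with positive probability. Her share times her expected marginal contribution to $f$ must then be at least $c_0$. This expected contribution is at most her expected marginal contribution to $\eta$ plus $1/n$, where the extra term covers the event that no worker acts.

By symmetry, assume $\Pr[Z=Z_2]\le1/r$. A member of $R_1$ contributes at most $1/r$ to $\eta$ unless $Z=Z_2$. Her expected contribution to $f$ is therefore at most $3/r$. If she is active, her share is at least $r^{-1/4}/3$. Consequently, $m_1\le3r^{1/4}<r$ on the support.

It follows that a member of $R_2$ contributes at most $3r^{-3/4}$ to $\eta$, whatever $Z$ is. Her expected contribution to $f$ is at most $4r^{-3/4}$. If she is active, her share is at least $r^{-1/2}/4$. Consequently, $m_2\le4\sqrt r$ on the support.

Thus $\eta\le(m_1+m_2)/r\le7/\sqrt r$ on the support, and Lemma 4.4 applies. ∎

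**Proposition 4.6.** *In each action model, there are instances with $\mathrm{OPT}_{\rm PNE}\le1+o(1)$ and $\mathrm{OPT}_{\rm MNE}\ge(\theta\kappa-o(1))\sqrt n$.*

*Proof.* Take $\ell=1$. In a PNE, one of the events $Z=Z_1$ and $Z=Z_2$ has probability zero, so Lemma 4.5 gives the first bound.

For the second, let $\varepsilon=r^{-1/8}$. All members of $R_1\cup R_2$ act, and each selector acts independently with probability $1-\varepsilon$. The selectors have zero cost and receive zero share, so they are indifferent.

A member of $R_1\cup R_2$ who shirks lowers $\eta$ by $1$ with probability at least $\varepsilon(1-\varepsilon)$. The share $c_0/(\varepsilon(1-\varepsilon))$ therefore keeps her working. These shares sum to $O(r^{-1/8})$, and $\mathbb E\eta=1-\varepsilon^2$. Lemma 4.3 completes the proof. ∎

### 4.3 For correlated equilibria

With many selectors, independent choices cannot produce both $Z_1$ and $Z_2$ with noticeable probability. A mediator can produce both by tossing one coin.

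**Proposition 4.7.** *In each action model, there are instances with $\mathrm{OPT}_{\rm MNE}\le1+o(1)$ and $\mathrm{OPT}_{\rm CE}\ge(\theta\kappa-o(1))\sqrt n$.*

*Proof.* Take $\ell=r$. If each selector $x$ acts independently with probability $q_x$, then
$$\Pr[Z=Z_1]\Pr[Z=Z_2]=\prod_{x\in Z_1\cup Z_2}q_x(1-q_x)\le4^{-2r}.$$
Every MNE therefore satisfies the hypothesis of Lemma 4.5.

For the CE, choose $Z$ uniformly from $\{Z_1,Z_2\}$, and always tell all members of $R_1\cup R_2$ to act. Then $\eta=1$. The unpaid selectors are again indifferent. Each member of $R_1\cup R_2$ learns nothing from her recommendation and is pivotal with probability $1/2$, so the share $2c_0$ suffices. The total share is $4r^{-1/4}$, and Lemma 4.3 applies. ∎

### 4.4 For coarse correlated equilibria

The last trigger exploits the fact that a deviation in a CCE cannot depend on the recommendation.

**Proposition 4.8.** *With combinatorial actions, there are instances with $\mathrm{OPT}_{\rm CE}\le1+o(1)$ and $\mathrm{OPT}_{\rm CCE}\ge(\kappa-o(1))\sqrt n$.*

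*Proof.* The helpers form two groups $R_1,R_2$ of size $r$. Each helper has a *count* action of weight $1/r$ and a *key* action of weight $1$. Both actions cost $c_0=r^{-5/4}$. Define
$$\eta(T)=\max_{j\in\{1,2\}}\ \mathbf 1[T\text{ contains all key actions of }R_{3-j}]\cdot\frac{\#\{\text{count actions of }R_j\text{ in }T\}}{r}.$$
This function is monotone, and the weights bound its marginal values.

Consider a CE of the full instance with total share at most $1$. Dropping a count action lowers $f$ by at most $1/r$. A helper who takes her count action with positive probability must therefore have a share of at least $c_0r=r^{-1/4}$. There are at most $r^{1/4}$ such helpers, so $\eta\le r^{-3/4}$ on the support. Lemma 4.4 gives the first bound.

For the second, give every helper the share $2c_0$ and choose $j\in\{1,2\}$ uniformly. Recommend the count action to $R_j$ and the key action to $R_{3-j}$. Then $\eta=1$, and every helper has utility $c_0$ in the trigger game.

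A fixed nonempty deviation costs at least $c_0$ and earns at most $2c_0$. The deviation to $\emptyset$ makes $\eta$ zero whenever the helper's key action was recommended, so it earns at most $c_0$ in expectation. The distribution is thus a CCE of the trigger game with total share $4r^{-1/4}$. Lemma 4.3 gives the second bound. ∎

*Proof of Theorem 1.1.* Theorem 3.1 bounds every ratio from above, because $\mathrm{OPT}_{\mathsf Y}\le\mathrm{OPT}_{\rm CCE}$ and $\mathrm{OPT}_{\mathsf X}\ge\mathrm{OPT}_{\rm PNE}$. It also shows that $\mathrm{OPT}_{\rm PNE}>0$ in the instances above.

Propositions 4.6–4.8 give matching lower bounds for consecutive concepts. The ratio for any other pair is at least the ratio for a consecutive pair lying between them. The exceptional binary case was observed in Section 2.2. ∎

**Remark 4.9.** The three separations require different instances. On a single instance, the product of the three consecutive ratios is itself at most $(\kappa+o(1))\sqrt n$. We do not determine whether $\kappa$ is also the best constant attainable with polynomially many demand queries.

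## A Omitted proof

*Proof of Lemma 4.1.* Let
$$P(t)=\frac t{1-t}-L(t)=\sum_{k\ge2}\Big(1-\frac1k\Big)t^k .$$
This function is strictly increasing on $[0,1)$, with $P(0)=0$ and $P(\tau)=L(\tau)=\zeta^2$. Define
$$h\big(\sqrt{P(t)}\big)=\frac1{1-t}\quad(0\le t\le\tau),\qquad h(z)=\gamma z\quad(z\ge\zeta).$$
The two definitions agree at $\zeta$, since $\gamma\zeta=2L(\tau)/\tau=1/(1-\tau)$. Also $h(0)=1$.

We have $P'(t)=t/(1-t)^2$. At $z=\sqrt{P(t)}$ with $0<t\le\tau$, it follows that
$$h'(z)=\frac{2z}{t}=2\Big(\sum_{k\ge2}\Big(1-\frac1k\Big)t^{k-2}\Big)^{1/2}.$$
This expression increases from $\sqrt2$ as $t\to0$ to $2\zeta/\tau=\gamma$ at $t=\tau$. Hence $h$ is convex and continuously differentiable, with $\sqrt2\le h'\le\gamma$. The line $\gamma z$ is tangent to $h$ at $\zeta$, so $h(z)\ge\gamma z$.

For $z\le\zeta$, we have $2z/h'(z)=t$, and therefore $(1-2z/h'(z))h(z)=1$. For $z\ge\zeta$, the same expression equals $\gamma z-2z^2$. It is $1$ at $\zeta$ and decreases afterwards, because $\tau>1/2$ implies $\gamma<4\zeta$. ∎
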